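\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\NN{\mathcal{N}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pr}[1]{\mathbb{P}\!\left(#1\right)}
\newcommand{\poi}{\mathrm{Poi}}

\begin{document}

\title{\bf $L^p$ cutoff without reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For reversible Markov chains, cutoff in $L^p$ for one $p\in(1,\infty)$ implies cutoff for all such $p$. We show that this is false without reversibility and determine what replaces it. The exponents $p\geq 1$ for which cutoff fails along every subsequence always form an initial interval together with a countable set, and every such set occurs. We also prove that a positive function $T$ on $(1,\infty)$ gives the $L^p$ cutoff times of some sequence of chains if and only if it is non-decreasing and $T(pq)\leq T(p)+T(q)$.
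\newline
MSC 2020 \emph{subject classifications.} Primary 60J27; secondary 60J10.
\end{abstract}

\section{Introduction}

Let $X$ be an irreducible continuous time Markov chain on a finite set with at least two elements. Write $P_t$ for its transition matrices, $\pi$ for its stationary distribution and $h_t^x(y)=P_t(x,y)/\pi(y)$. For $1\leq p<\infty$ and $a>0$ set
\[
d_p(t)=\max_x\|h_t^x-1\|_p \quad\text{and}\quad t_p(a)=\min\{t\geq 0: d_p(t)\leq a\},
\]
where all norms are taken with respect to $\pi$. Thus $d_1$ is twice the total variation distance. The quantity $d_p(t)$ is non-increasing in $t$ and non-decreasing in $p$, and $t_p(1/2)>0$.

A sequence of chains $X^n$ has \emph{$L^p$ cutoff} if
\[
\lim_{n\to\infty}\frac{t_p^{(n)}(a)}{t_p^{(n)}(1/2)}=1
\]
for all $a>0$ when $p>1$, and for all $0<a<2$ when $p=1$. The cutoff occurs at time $s_n$ if in addition $t_p^{(n)}(1/2)\sim s_n$. From now on we drop the superscript $(n)$. We call $p\in[1,\infty)$ \emph{exceptional} if no subsequence of $(X^n)$ has $L^p$ cutoff.

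Chen and Saloff-Coste~\cite{ChenSaloff} proved that for reversible chains and $1<p<\infty$, cutoff in $L^p$ is equivalent to the product condition suggested by Peres: the spectral gap times $t_p(1/2)$ tends to infinity. This condition does not depend on $p$. It follows from total variation cutoff, but examples of Aldous and Pak show that it does not imply it (see~\cite[Chapter~18]{LevPer}). So the set of exceptional exponents of a reversible sequence is $\emptyset$, $\{1\}$ or $[1,\infty)$. The criterion of~\cite{ChenSaloff} extends to normal generators. For general chains it gives only a sufficient condition, and as far as we know it has remained open whether the $L^p$ cutoffs for $1<p<\infty$ are still equivalent.

In this paper we show that they are not, and we find all the sets of exponents on which cutoff can fail. Countable sets are allowed to be finite or empty, and $[1,1)=\emptyset$.

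\begin{theorem}\label{thm:sets}
A set $\NN\subseteq[1,\infty)$ is the set of exceptional exponents of some sequence of chains if and only if
\[
\NN=[1,p_*)\cup C
\]
for some $p_*\in[1,\infty]$ and some countable set $C$. For every such set the sequence can be chosen to have $L^p$ cutoff for all $p\notin\NN$.
\end{theorem}

For instance, a sequence can have $L^p$ cutoff for every $p$ other than $2$, or exactly for $p\geq 2$, or exactly for the irrational $p$. On the other hand, it cannot have cutoff exactly for $p\leq 2$ and fail along every subsequence for all $p>2$. This restriction comes from the following criterion, which takes the place of the product condition at all but countably many exponents.

\begin{theorem}\label{thm:generic}
For every sequence of chains there are a subsequence and a countable set $C$ with the following property. Along the subsequence, for every $q\in(1,\infty)\setminus C$, there is $L^q$ cutoff if and only if
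\begin{equation}\label{eq:criterion}
t_1(\epsilon)\leq(1+o(1))\,t_q(M)\quad\text{for all }\epsilon,M>0.
\end{equation}
If the sequence has $L^p$ cutoff for some $p\in[1,\infty)$, then the subsequence has $L^q$ cutoff for all $q\in(p,\infty)\setminus C$.
\end{theorem}

In Section~\ref{sec:interpolation} we prove Theorem~\ref{thm:generic} and deduce the ``only if'' part of Theorem~\ref{thm:sets}. Our examples are built from one family of chains, which we now describe. Given weights $0=w_0\leq w_1\leq\cdots\leq w_L$, the \emph{ladder} with these weights is the chain on $\{0,1,\ldots,L\}$ driven by a Poisson clock of rate $1$. When the clock rings, the chain moves from $j$ to $j+1$ with probability $e^{w_j-w_{j+1}}$ and otherwise it moves to $0$. From $L$ it always moves to $0$. We call $1,\ldots,L$ the \emph{rungs}.

The time needed to climb a long stretch of rungs is concentrated, and the weights control the $L^p$ norm of the rare trajectories that complete the climb. We make this precise in Section~\ref{sec:ladders}, and in Section~\ref{sec:sets} we use it to finish the proof of Theorem~\ref{thm:sets}. There we also show that the subsequence in Theorem~\ref{thm:generic} is needed.

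\begin{proposition}\label{pro:subsequence}
There is a sequence of chains that has total variation cutoff but does not have $L^p$ cutoff for any $p\in(1,\infty)$.
\end{proposition}

\begin{remark}\rm{
Ladders are weighted versions of the winning streak chain~\cite{LovWin,LevPer}. Destroying cutoff by letting a part of the mass take a longer route is the idea of Aldous' example, and Lacoin~\cite{Lacoin} applied it to products of many independent copies of a chain. Interpolation between $L^p$ spaces is also a main tool in~\cite{ChenSaloff}.
}\end{remark}

The next theorem describes how the time of the cutoff can depend on the exponent. Its proof is in Section~\ref{sec:times}.

\begin{theorem}\label{thm:times}
Let $T:(1,\infty)\to(0,\infty)$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] There are chains $X^n$ and numbers $s_n>0$ such that for every $p\in(1,\infty)$ there is $L^p$ cutoff at time $T(p)s_n$.
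\item[\rm(b)] The function $T$ is non-decreasing and $T(pq)\leq T(p)+T(q)$ for all $p,q>1$.
\end{enumerate}
\end{theorem}

Thus $T$ may have jumps, and it may grow like $\log p$. In the reversible case the latter is impossible, since $|h_{2t}^x-1|\leq d_2(t)^2$ gives $T(p)\leq 2T(2)$.

We write $c$ and $K$ for positive constants that do not depend on $n$ and may change from line to line.

Cutoffs for different distances have been compared before. Hermon, Lacoin and Peres~\cite{HerLacPer} showed that neither of total variation cutoff and separation cutoff implies the other for reversible chains. Wang and Choi~\cite{WangChoi} grouped many divergences into classes with equivalent cutoffs, and obtained results for some non-normal chains. For random walks on abelian groups, whose generators are normal, Blachar, Hermon and Salez~\cite{BlaHerSal} proved that under a sparsity assumption the product condition also characterises total variation cutoff. Our examples are not random walks on groups, and we do not know which exceptional sets occur in that class.

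\section{Interpolation}\label{sec:interpolation}

We begin with two consequences of the Riesz--Thorin theorem. The time reversal of the chain does not appear in either of them.

\begin{lemma}\label{lem:interp}
For all $p,q\in[1,\infty)$ and $s,t\geq 0$ we have
\[
d_{pq}(s+t)\leq 2^{1-1/q}\,d_q(s)\,d_p(t)^{1/q}.
\]
In particular $d_p(s+t)\leq d_1(s)\,d_p(t)$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $A_tf=P_tf-\pi(f)$, so that $A_{s+t}=A_sA_t$. Write $p'$ for the exponent conjugate to $p$. By duality $\|A_t\|_{p'\to\infty}=d_p(t)$, and since $\pi$ is stationary, $\|A_t\|_{1\to1}\leq 2$. We interpolate between these two bounds, giving weight $1/q$ to the first. Since
\[
\frac{1}{qp'}+1-\frac1q=1-\frac{1}{pq},
\]
the Riesz--Thorin theorem gives $\|A_t\|_{(pq)'\to q'}\leq 2^{1-1/q}d_p(t)^{1/q}$. Composing with $A_s$, which satisfies $\|A_s\|_{q'\to\infty}=d_q(s)$, proves the lemma.
\end{proof}

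\begin{claim}\label{cl:comparable}
For all $p,q\in(1,\infty)$ and $a>0$ there is a constant $K=K(p,q,a)$ such that every chain satisfies $t_q(a)\leq K\,t_p(1/2)$.
\end{claim}

\begin{proof}[{\bf Proof}]
Let $t=t_p(1/2)$. Lemma~\ref{lem:interp} gives $d_{p^{k+1}}((k+1)t)\leq 2d_{p^k}(kt)$, and so $d_{p^k}(kt)\leq 2^k$ for all $k\geq 1$. Fix $k$ with $p^k\geq q$. Since $d_1(t)\leq 1/2$, the second part of the lemma gives $d_q((k+\ell)t)\leq 2^{k-\ell}$ for all integers $\ell\geq 0$. It remains to take $\ell$ large.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:generic}}]
For $j\in\Z$ consider the functions
\[
p\mapsto \frac{t_p(2^j)}{t_2(1/2)},\qquad p\in(1,\infty).
\]
They are non-decreasing, and by Claim~\ref{cl:comparable} they are bounded on bounded sets, uniformly in $n$. By Helly's selection theorem and a diagonal argument, there is a subsequence along which they converge, for every $j$ and every $p$, to non-decreasing functions $T_j$. We work along this subsequence for the rest of the proof.

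Claim~\ref{cl:comparable} also shows that $T_{-1}(p)>0$ for all $p>1$. Hence there is $L^q$ cutoff if and only if $T_j(q)$ does not depend on $j$. Let $C$ be the set of points at which some $T_j$ is discontinuous. It is countable by monotonicity.

If there is $L^q$ cutoff, then $t_1(\epsilon)\leq t_q(\epsilon)\sim t_q(M)$, which gives~\eqref{eq:criterion}. Conversely, suppose that $q\notin C$ and that~\eqref{eq:criterion} holds. Fix $j,k\in\Z$ and $r\in(1,q)$, and define $\theta\in(0,1)$ by $1/r=\theta+(1-\theta)/q$. H\"older's inequality gives
\[
d_r(t)\leq d_1(t)^{\theta}\,d_q(t)^{1-\theta}.
\]
If we choose $\epsilon$ so that $\epsilon^\theta\,2^{k(1-\theta)}=2^j$, then
\[
t_r(2^j)\leq\max\{t_1(\epsilon),t_q(2^k)\}\leq(1+o(1))\,t_q(2^k).
\]
Therefore $T_j(r)\leq T_k(q)$. Letting $r\uparrow q$ and using the continuity of $T_j$ at $q$, we get $T_j(q)\leq T_k(q)$. As $j$ and $k$ were arbitrary, there is $L^q$ cutoff.

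To prove the last assertion, we check that $L^p$ cutoff implies~\eqref{eq:criterion} for every $q>p$. When $p>1$ we have $t_1(\epsilon)\leq t_p(\epsilon)\sim t_p(M)\leq t_q(M)$.

Now let $p=1$, and let $h$ be a probability density with $\|h-1\|_q\leq M$. Choose $K=K(q,M)\geq 1$ with $(M+1)^qK^{1-q}\leq 1/2$. Then $\pi(h\1_{h>K})\leq 1/2$, and so
\[
\|h-1\|_1=2-2\pi(h\wedge 1)\leq 2-\frac{2}{K}\,\pi(h\1_{h\leq K})\leq 2-\frac1K.
\]
Hence $t_1(2-1/K)\leq t_q(M)$, and total variation cutoff gives~\eqref{eq:criterion}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:sets}} (necessity)]
Let $\NN$ be the set of exceptional exponents and set
\[
p_*=\inf\{p\geq 1:\NN\cap(p,\infty)\text{ is countable}\},
\]
with $\inf\emptyset=\infty$. Then $\NN\cap[p_*,\infty)$ is countable. Suppose that some $p\in[1,p_*)$ is not exceptional, and take a subsequence with $L^p$ cutoff. Applying Theorem~\ref{thm:generic} to it, we see that only countably many $q>p$ are exceptional. This contradicts $p<p_*$. Therefore $[1,p_*)\subseteq\NN$.
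\end{proof}

\section{Ladders}\label{sec:ladders}

Consider the ladder with weights $w_1,\ldots,w_L$ and let $\kappa=\sum_{j=1}^L e^{-w_j}$. The balance equations at the rungs show that
\[
\pi(j)=\frac{e^{-w_j}}{1+\kappa},\qquad 0\leq j\leq L.
\]
Let $N_t$ be the number of rings of the clock by time $t$, and let $\poi_t(k)=\pr{N_t=k}$. Define
\[
G_p(t)=\max_{1\leq i\leq L}\left(\sum_{j=i}^L\poi_t(j-i)^p\,e^{pw_i-w_j}\right)^{1/p}.
\]
The next lemma shows that when $\kappa$ is small, $G_p$ can be used in place of $d_p$.

\begin{lemma}\label{lem:ladder}
Suppose that $\kappa\leq 1$. Then for all $p\geq 1$, all $t\geq 0$ and all states $x,y$,
\begin{gather}
G_p(t)-\kappa^{1/p}\leq d_p(t)\leq 2G_p(t)+(2G_p(t)+2\kappa)^{1/p},\label{eq:dp}\\
|d_1(t)-2G_1(t)|\leq 2\kappa,\label{eq:d1}\\
h_t^x(y)\leq(1+\kappa)\bigl(1+e^{w_L}\pr{N_t<L}\bigr).\label{eq:sup}
\end{gather}
\end{lemma}

\begin{proof}[{\bf Proof}]
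Write $h_t^x=g+r$, where $g$ is the contribution of the trajectories that do not visit $0$ during $[0,t]$. If $x=0$, then $g=0$. If $x=i\geq 1$, such a trajectory is at $j\geq i$ at time $t$ with probability $\poi_t(j-i)e^{w_i-w_j}$. Therefore
\[
g(j)=(1+\kappa)\,\poi_t(j-i)\,e^{w_i}\quad\text{for }i\leq j\leq L,
\]
and $g$ vanishes elsewhere. It follows that
\[
\max_x\|g\|_p=(1+\kappa)^{1-1/p}\,G_p(t).
\]
By stationarity $\pi(0)P_u(0,y)\leq\pi(y)$ for all $u$ and $y$, that is, $h_u^0\leq 1+\kappa$. The strong Markov property at the hitting time of $0$ now gives $0\leq r\leq 1+\kappa$. This proves~\eqref{eq:sup}.

Since $\pi(r)=1-\|g\|_1$, we have
\[
\|r-1\|_1\leq\pi(1+\kappa-r)+\kappa=\|g\|_1+2\kappa.
\]
Also $|r-1|\leq 1$, and hence
\[
\|h_t^x-1\|_p\leq\|g\|_p+(\|g\|_1+2\kappa)^{1/p}.
\]
This gives the upper bounds on $d_p$ and $d_1$ in~\eqref{eq:dp} and~\eqref{eq:d1}.

For the lower bounds let $R$ be the set of rungs, which satisfies $\pi(R)\leq\kappa$. Then
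\[
\|h_t^x-1\|_p\geq\|h_t^x\1_R\|_p-\|\1_R\|_p\geq\|g\|_p-\kappa^{1/p},
\]
and $\|h_t^x-1\|_1\geq 2(P_t(x,R)-\pi(R))\geq 2\|g\|_1-2\kappa$.
\end{proof}

We now use the concentration of $N_t$ to estimate $G_p$. A maximum over an empty set is taken to be $0$.

\begin{lemma}\label{lem:G}
Consider a sequence of ladders indexed by $n$ with $w_L=o(n)$. Fix $p\geq 1$ and $0<s'<s<s''$. Then
\begin{equation}\label{eq:upper}
G_p(sn)^p\leq K\,n^{-(p-1)/2}\max_{\substack{1\leq i\leq j\leq L\\ j-i\geq s'n}}e^{pw_i-w_j}+o(1),
\end{equation}
where we can take $K=1$ when $p=1$. If $L\geq\lceil s''n\rceil$, then for all large $n$
\begin{equation}\label{eq:lower}
G_p(sn)^p\geq c\,n^{-(p-1)/2}\exp\left(pw_1-w_{\lceil s''n\rceil}\right).
\end{equation}
\end{lemma}

\begin{proof}[{\bf Proof}]
In the sum defining $G_p(sn)^p$, the terms with $j-i<s'n$ contribute at most
\[
e^{pw_L}\pr{N_{sn}<s'n}\leq e^{o(n)-cn}.
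\]
For the other terms we use
\[
\sum_k\poi_{sn}(k)^p\leq\max_k\poi_{sn}(k)^{p-1}\leq Kn^{-(p-1)/2}.
\]
This proves~\eqref{eq:upper}. For~\eqref{eq:lower} take $i=1$ and keep only the $j$ with $|j-1-sn|\leq\sqrt n$. There are at least $\sqrt n$ of them. For large $n$ each satisfies $j\leq\lceil s''n\rceil$ and $\poi_{sn}(j-1)\geq c/\sqrt n$.
\end{proof}

If the first $\ell n$ rungs have the same weight, then $G_1(t)\geq\pr{N_t<\ell n}$. Hence if $\kappa\to0$, it follows from~\eqref{eq:d1} that
\begin{equation}\label{eq:tvlower}
d_1(sn)\to 2\quad\text{for all } 0<s<\ell.
\end{equation}

\section{Exceptional exponents}\label{sec:sets}

In this section we construct a sequence with a prescribed exceptional set $[1,p_*)\cup C$. We may assume that $C=\{p_1,p_2,\ldots\}\subseteq[p_*,\infty)$, with the $p_i$ distinct. The set $C$ will come from a single ladder, and the interval from a product of ladders.

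We say that a sequence has an \emph{$L^p$ plateau} on an interval $(u,v)$ if for every $s\in(u,v)$ the numbers $d_p(sn)$ are eventually bounded away from $0$ and from $\infty$, and also from $2$ when $p=1$. In this case $p$ is exceptional. Indeed, given $u<s_1<s_2<v$, there are two levels $a_1,a_2$ allowed in the definition of cutoff such that $t_p(a_1)\leq s_1n$ and $t_p(a_2)\geq s_2n$ for all large $n$.

We start with $C$, so suppose that $p_*<\infty$. Set $W=\sqrt n$ and
\[
w(p)=pW-\frac{p-1}{2}\log n+1.
\]
The function $w$ is increasing, and it is chosen so that
\begin{equation}\label{eq:tuning}
n^{-(p-1)/2}e^{pW-w(q)}=\exp\left((p-q)\left(W-\tfrac12\log n\right)-1\right).
\end{equation}
Let $X^n$ be the ladder whose rungs form the following blocks, in this order:
\begin{itemize}
\item a block of $4n$ rungs of weight $W$;
\item if $p_*>1$, a block of $2n$ rungs of weight $p_*W-\sqrt W$;
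\item for each $p_i\leq\log n$, in increasing order of the $p_i$, a block of $\lfloor 2^{-i}n\rfloor$ rungs of weight $w(p_i)$.
\end{itemize}
Only finitely many blocks are non-empty, and $L\leq 7n$. For large $n$ the weights are non-decreasing. Moreover $w_L=o(n)$ and $\kappa\leq 7ne^{-W}\to0$.

Let $\ell=6$ if $p_*>1$ and $\ell=4$ if $p_*=1$. For $p\geq p_*$ define
\[
a(p)=\ell+\sum_{i:\,p_i<p}2^{-i}\quad\text{and}\quad b(p)=\ell+\sum_{i:\,p_i\leq p}2^{-i}.
\]
Thus $a(p)<b(p)$ exactly when $p\in C$. For every fixed $q\geq p_*$ and all large $n$, there are at most $a(q)n$ rungs of weight less than $w(q)$. There are $b(q)n-o(n)$ rungs of weight at most $w(q)$.

\begin{lemma}\label{lem:X}
The ladders $X^n$ have the following properties.
\begin{enumerate}
\item[\rm(i)] If $p<p_*$ and $s>4$, or if $p\geq p_*$ and $s>b(p)$, then $d_p(sn)\to0$.
\item[\rm(ii)] If $p\geq p_*$, $p>1$ and $0<s<a(p)$, then $d_p(sn)\to\infty$.
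\item[\rm(iii)] If $p\in C$, then there is an $L^p$ plateau on $(a(p),b(p))$.
\end{enumerate}
\end{lemma}

\begin{proof}[{\bf Proof}]
By Lemma~\ref{lem:ladder} it is enough to estimate $G_p$. Suppose that $s'>4$ and $j-i\geq s'n$. Since $L\leq 7n$, the rung $i$ lies in the first block. So for the pairs appearing in~\eqref{eq:upper} we have $w_i=W$ and $j>s'n$.

(i) If $p<p_*$, take $s'\in(4,s)$. Then $w_j\geq p_*W-\sqrt W$, and~\eqref{eq:upper} gives $G_p(sn)\to0$.

Now let $p\geq p_*$ and $s>b(p)$. Since $a(q)\to b(p)$ as $q\downarrow p$, we can choose $q>p$ and $s'$ with $a(q)<s'<s$. Then $w_j\geq w(q)$, and $G_p(sn)\to0$ by~\eqref{eq:upper} and~\eqref{eq:tuning}.

(ii) Take $s''\in(s,a(p))$. If $p=p_*$, then $a(p)=6$ and the rung $\lceil s''n\rceil$ has weight at most $pW-\sqrt W$. As $\sqrt W/\log n\to\infty$, the right hand side of~\eqref{eq:lower} tends to infinity.

If $p>p_*$, then $b(q)\to a(p)$ as $q\uparrow p$, and we choose $q\in[p_*,p)$ with $b(q)>s''$. The rung $\lceil s''n\rceil$ has weight at most $w(q)$, and $G_p(sn)\to\infty$ by~\eqref{eq:lower} and~\eqref{eq:tuning}.

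(iii) Take $a(p)<s'<s<s''<b(p)$. Every rung $j>s'n$ has weight at least $w(p)$, and the rung $\lceil s''n\rceil$ has weight $w(p)$. Lemma~\ref{lem:G} and~\eqref{eq:tuning} give
\[
c\leq G_p(sn)^p\leq Ke^{-1}+o(1).
\]
When $p=1$ we have $K=1$, so that $d_1(sn)\leq 2/e+o(1)$ by~\eqref{eq:d1}.
\end{proof}

We turn to the interval $[1,p_*)$. Here we need a plateau for all exponents at once, which ends at a definite time. Consider the ladder with $3n$ rungs, all of weight $\log(3n^2)$, so that $\kappa=1/n$. Let $Y^n$ consist of $n$ independent copies of it.

In equilibrium the number of copies away from $0$ is approximately Poisson with mean $1$. If all copies start on the first rung, they fall off together around time $3n$, and the top of the ladder then stays empty until around time $6n$.

\begin{lemma}\label{lem:Y}
For every $p\in[1,\infty)$ the chains $Y^n$ have an $L^p$ plateau on $(3,6)$, and they satisfy $d_p(sn)\to0$ for all $s>6$.
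\end{lemma}

\begin{proof}[{\bf Proof}]
Let $s>3$, so that $\pr{N_{sn}<3n}\leq e^{-cn}$. For a single copy we have $G_1(sn)\leq\pr{N_{sn}<3n}$. Hence by~\eqref{eq:sup} and~\eqref{eq:d1}, for large $n$ a single copy satisfies
\begin{equation}\label{eq:single}
h_{sn}^x\leq 1+\frac2n\quad\text{and}\quad d_1(sn)\leq\frac3n.
\end{equation}
So from every starting point the density $h$ of $Y^n$ at time $sn$ is at most $e^2$. This gives $\|h-1\|_p\leq e^2$ and
\[
\|h-1\|_1=2-2\pi(h\wedge1)\leq 2-2e^{-2}.
\]

Suppose that $s>6$. Applying~\eqref{eq:single} at time $sn/2$ and then Lemma~\ref{lem:interp}, we get $d_1(sn)\leq 9/n^2$ for a single copy. Summing over the copies gives $d_1(sn)\leq 9/n$ for $Y^n$. Since the densities are bounded, $d_p(sn)\to0$ for every $p<\infty$.

It remains to bound $d_1(sn)$ from below when $3<s<6$. Let $\delta=(6-s)/2$ and let $A$ be the set of rungs $j>(3-\delta)n$. A copy started from rung $1$ first visits $0$ at ring number $3n$ of its clock. Hence it can be in $A$ at time $sn$ only if $N_{sn}<3n$ or $N_{sn}>(6-\delta)n$. This has probability at most $e^{-cn}$. So if all copies start from rung $1$, the probability that one of them is in $A$ at time $sn$ tends to $0$. In equilibrium each copy is in $A$ with probability $(1+o(1))\delta/(3n)$, and the probability that one of them is in $A$ tends to $1-e^{-\delta/3}$. Thus $d_p(sn)\geq d_1(sn)\geq c$ for large $n$.
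\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:sets}} (sufficiency)]
If $p_*=\infty$, take the chains $Y^n$ and apply Lemma~\ref{lem:Y}.

If $p_*=1$, take the chains $X^n$. By Lemma~\ref{lem:X} every $p\in C$ is exceptional, and for $p>1$ outside $C$ there is $L^p$ cutoff at time $a(p)n=b(p)n$. If $1\notin C$, then $b(1)=4$, and Lemma~\ref{lem:X}(i) together with~\eqref{eq:tvlower} gives total variation cutoff at time $4n$.

Finally let $1<p_*<\infty$, and let $Z^n=(X^n,Y^n)$ with independent coordinates. The density of $Z^n$ is the product of the two densities. Jensen's inequality and the triangle inequality give
\[
\max\{d_p^X,d_p^Y\}\leq d_p^Z\leq d_p^X+d_p^Y+d_p^Xd_p^Y.
\]
If $p<p_*$, then $d_p^X(sn)\to0$ for $s>4$, and so $Z^n$ has an $L^p$ plateau on $(4,6)$.

If $p\geq p_*$, then $a(p)\geq 6$, while $d_p^Y(sn)\to0$ for $s>6$. Hence the conclusions of Lemma~\ref{lem:X} for this $p$ also hold for $Z^n$. So $p$ is exceptional when $p\in C$, and otherwise there is $L^p$ cutoff at time $a(p)n$.
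\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{pro:subsequence}}]
For large $n$, let $r$ range over the integer multiples of $1/W$ in $[1+1/\log n,\log n]$. Let $X^{n,r}$ be the ladder with $2n$ rungs of weight $W$ followed by $n$ rungs of weight $w(r)$. List all these chains in one sequence, in order of increasing $n$.

If $s'>2$ and $j-i\geq s'n$, then $w_i=W$ and $w_j=w(r)$. Since $w(r)-W\to\infty$ uniformly in $r$, it follows from~\eqref{eq:upper} and~\eqref{eq:d1} that $d_1(sn)\to0$ for $s>2$. Together with~\eqref{eq:tvlower}, this gives total variation cutoff at time $2n$.

Now fix $p>1$. For every large $n$ choose $r$ with $|r-p|\leq 1/W$. Then~\eqref{eq:tuning} with $q=r$ is bounded away from $0$ and $\infty$. By Lemmas~\ref{lem:G} and~\ref{lem:ladder} this subsequence has an $L^p$ plateau on $(2,3)$. Hence the whole sequence does not have $L^p$ cutoff.
\end{proof}

\section{Cutoff times}\label{sec:times}

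We now prove Theorem~\ref{thm:times}. By Lemma~\ref{lem:G}, a ladder is far from equilibrium in $L^p$ as long as the weight can grow by a factor less than $p$ during the climb. We will therefore take the weights to be proportional to an approximate inverse of $T$.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:times}}]
Assume~(a). Then $T$ is non-decreasing because $d_p$ is non-decreasing in $p$. Lemma~\ref{lem:interp} gives
\[
t_{pq}(1)\leq t_p(1/2)+t_q(1/2),
\]
and dividing by $s_n$ proves~(b).

Assume~(b). Let $Q=\{q_1,q_2,\ldots\}$ be a countable dense subset of $(1,\infty)$ that contains all the points of discontinuity of $T$.

\begin{claim}\label{cl:finite}
For every $k$ there is a sequence of ladders that has $L^q$ cutoff at time $T(q)n$ for each $q\in\{q_1,\ldots,q_k\}$.
\end{claim}

\begin{proof}[{\bf Proof}]
For $s\geq 0$ let $\varphi(s)$ be the largest product $r_1\cdots r_m$ such that
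\[
m\geq 0,\qquad r_1,\ldots,r_m\in\{q_1,\ldots,q_k\}\qquad\text{and}\qquad T(r_1)+\cdots+T(r_m)\leq s.
\]
The empty product equals $1$. Since $T$ is positive, $\varphi$ takes finitely many values on every bounded interval. It is non-decreasing, $\varphi(0)=1$ and $\varphi(s+u)\geq\varphi(s)\varphi(u)$.

Let $q\in\{q_1,\ldots,q_k\}$. Clearly $\varphi(T(q))\geq q$. If $s<T(q)$, then $\varphi(s)<q$. Indeed, a product with $r_1\cdots r_m\geq q$ satisfies $\sum_lT(r_l)\geq T(q)$ by~(b). We can therefore fix $\delta>0$ so small that $\psi(s)=e^{\delta s}\varphi(s)$ satisfies, for each of these $q$,
\begin{equation}\label{eq:psi}
\psi(s)<q\ \text{ for }s<T(q)\qquad\text{and}\qquad\psi(T(q))>q.
\end{equation}
The function $\psi$ is also non-decreasing, with $\psi(s+u)\geq\psi(s)\psi(u)$.

Let $\ell$ be an integer larger than $T(q_1),\ldots,T(q_k)$, and let $W=\sqrt n$ as before. Take the ladder with $L=\ell n$ and
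\[
w_j=W\psi\left(\frac{j-1}{n}\right),\qquad 1\leq j\leq L.
\]
Then $w_L=o(n)$ and $\kappa\to0$.

If $j-i\geq T(q)n$, then $w_j\geq\psi(T(q))w_i$, and hence $qw_i-w_j\leq-cW$ by~\eqref{eq:psi}. Applying~\eqref{eq:upper} with $s'=T(q)$ gives $G_q(sn)\to0$ for all $s>T(q)$.

If $0<s<s''<T(q)$, then
\[
qw_1-w_{\lceil s''n\rceil}\geq(q-\psi(s''))W\geq cW,
\]
and~\eqref{eq:lower} gives $G_q(sn)\to\infty$. The claim now follows from~\eqref{eq:dp}.
\end{proof}

For each $k$, take a ladder from Claim~\ref{cl:finite} with $n$ sufficiently large and multiply its rates by $n$. This gives a chain such that
\[
|t_{q_i}(a)-T(q_i)|\leq\frac1k\quad\text{for all }i\leq k\text{ and }a\in[1/k,k].
\]
Along the resulting sequence $t_q(a)\to T(q)$ for all $q\in Q$ and $a>0$.

If $p\in(1,\infty)\setminus Q$, then $T$ is continuous at $p$. For $q<p<r$ with $q,r\in Q$ we have $t_q(a)\leq t_p(a)\leq t_r(a)$. Letting $q$ and $r$ approach $p$ shows that $t_p(a)\to T(p)$ for all $a>0$. Thus~(a) holds with $s_n=1$.
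\end{proof}

\end{document}
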